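\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal R}
\newcommand{\Ro}{\mathcal R^{\circ}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathcal W}
\newcommand{\wheel}{{\circlearrowright}}
\newcommand{\edge}{{\uparrow}}
\newcommand{\ext}{\partial^{\mathrm{ext}}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Alg}{Alg}

\title{Eilenberg--Zilber structures and models for wheeled properads}
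\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Eilenberg--Zilber theorem for the properadic graphical category to the graphical categories for wheeled properads and modular operads, where circles are the only exceptions. We deduce that presheaves on each of these categories carry a model structure whose fibrant objects are the inner Kan presheaves. Finally, we disprove the rectification conjecture of Hackney, Robertson and Yau for Segal (wheeled) properads, and find the exact condition on scalars under which rectification holds.
\end{abstract}

\keywords{Eilenberg--Zilber category, graphical set, properad, wheeled properad, modular operad, Quillen model structure, rectification.}

\maketitle

\section{Introduction}

Up-to-homotopy versions of operad-like structures can be described as presheaves on categories of graphs. For operads the graphs are rooted trees, and Cisinski and Moerdijk showed that inner Kan dendroidal sets and complete dendroidal Segal spaces present the same homotopy theory \cite{cm1,cm2}. Graphs with cycles lead to properads, wheeled properads and modular operads. The corresponding indexing categories are the graphical category $\Gamma$ \cite{hry15}, two versions $\A\supset\B$ of the wheeled graphical category \cite{hry15,hry18}, and the modular graphical category $\U$ \cite{hry20}. Throughout, $\R$ denotes one of these four.

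The dendroidal theory depends on good behavior of degeneracies. A generalized Reedy category is \emph{Eilenberg--Zilber} in the sense of \cite{mn} if its inverse subcategory consists precisely of the split epimorphisms, and each of these is determined by its set of sections. The \emph{EZ-categories} of \cite{bm} have factorizations into a split epimorphism and a monomorphism, and any two split epimorphisms with a common source have a \emph{strong} pushout, meaning one preserved by the Yoneda embedding.

The main theorem of Hackney, Robertson and Yau in \cite{hry18} is that $\Gamma$ satisfies both definitions. They also assert that many wheeled codegeneracies have no section, and regard this as an obstacle to comparison theorems for wheeled properads. We show that the obstacle is confined to one family of graphs. A \emph{circle} is a graph without legs which is a single cycle of vertices, each with one input and one output; we include the loop with no vertex.

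\begin{theorem}\label{thm ez}
Let $\mathcal S\subseteq\R$ be a full subcategory which contains the target of every map in $\R^-$ whose source it contains. The following are equivalent.
\begin{enumerate}
\item $\mathcal S$ is an Eilenberg--Zilber category in the sense of \cite{mn}.
\item Any two maps in $\mathcal S^-$ with a common source have a strong pushout.
\item No circle in $\mathcal S$ is the source of a codegeneracy.
\end{enumerate}
In particular, $\A$, $\B$ and $\U$ become Eilenberg--Zilber categories once the circles are removed.
\end{theorem}

This corrects a claim in \cite[\S4]{hry18}; see Remark \ref{rmk correction}. For $\B$ and $\U$, normal monomorphisms have skeletal filtrations even when the circles are kept (Corollary \ref{cor skeleta}).

We use this to construct analogues of the Cisinski--Moerdijk model structure. Call a graph \emph{open} if it has a leg and \emph{closed} otherwise. Write $\Ro$ for the full subcategory of open graphs, and $\widehat{\R}$ for the category of presheaves of sets on $\R$.

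\begin{theorem}\label{thm model}
Let $\R$ be $\Gamma$, $\A$, $\B$ or $\U$.
\begin{enumerate}
\item The category $\widehat{\Ro}$ has a left proper combinatorial model structure whose cofibrations are the normal monomorphisms and whose fibrant objects are the inner Kan presheaves. Its inclusion into simplicial presheaves on $\Ro$, with the complete Segal model structure, is a left Quillen equivalence.
\item The category $\widehat{\R}$ has a left proper combinatorial model structure whose fibrant objects are the inner Kan presheaves. Restriction to $\Ro$ is a right Quillen equivalence.
\item No model structure on $\widehat{\R}$ has the inner Kan presheaves as its fibrant objects and the normal monomorphisms as its cofibrations.
\end{enumerate}
\end{theorem}

Model structures with these fibrant objects are requested, for modular operads and wheeled properads, in \cite[Open Problems 2.40 and 2.41]{br}. The closest earlier result we know is that of Doherty and Hackney for unrooted trees \cite{dh}. Our proof needs no tensor product. It uses the cartesian product with the nerves of chaotic objects, following the treatment of quasi-categories by Joyal and Tierney \cite{jt} (see also \cite{ara}), and it presents anodyne maps by pairing off cells, as in \cite{moss}.

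Last, we turn to the conjecture that ends \cite{hry18}. It predicts that one-colored simplicial (wheeled) properads are Quillen equivalent to Segal (wheeled) properads. The \emph{scalars} of either kind of object are its operations with no inputs and no outputs.

\begin{theorem}\label{thm rect}
Let $\R$ be $\Gamma$, $\A$ or $\B$.
\begin{enumerate}
\item No zigzag of Quillen equivalences connects one-colored simplicial (wheeled) properads with Segal (wheeled) properads.
\item Let $\mathcal L$ be the class of spaces local with respect to some set of maps. The nerve restricts to an equivalence between the $\infty$-categories of strict and of Segal objects with scalars in $\mathcal L$ if and only if $Z\to\map(T,Z)$ is an equivalence for all $Z\in\mathcal L$ and all $T$ in the following list: the classifying spaces of finite groups and, when $\R=\B$, also $\mathbb{CP}^\infty$.
\end{enumerate}
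\end{theorem}

Thus rectification always holds for contractible or discrete scalars. For $\Gamma$ and $\A$, the largest admissible class $\mathcal L$ contains every finite-dimensional complex, by Miller's theorem \cite{miller}.

Chu and Hackney \cite{ch} proved that a particular comparison adjunction for properads is not a Quillen equivalence. They traced this to the failure of $\Sigma$-cofibrancy, and proved rectification for dioperads and output properads. Part (1) excludes every comparison, and part (2) locates the failure exactly. Recovering an $\infty$-properad from its non-scalar part and a gluing map is an idea of Barkan and Steinebrunner \cite{bs}. Computing free Segal objects by a filtration is the method of \cite{bh}; for related work on genus-graded modular operads see \cite{bbr}. We do not treat the comparison with strict objects having a varying set of colors.

\begin{remark}
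Section \ref{sec segal} uses Section \ref{sec model} only through Lemma \ref{lem core} and Corollary \ref{cor local}. A reader interested only in the conjecture may skip the rest of Section \ref{sec model}.
\end{remark}

\section{The graphical categories}\label{sec graphs}

Graphs are finite and connected, and may have legs. They are directed and acyclic for $\Gamma$, directed for $\A$ and $\B$, and undirected for $\U$. We write $E(G)$ for the set of edges, legs included, and $C_v$ for the corolla at a vertex $v$. The graph $\edge$ is a single edge, and counts as open. The graph $\bullet$ is a single vertex without edges. The loop $\wheel$ without vertices is an object of $\A$ only, and $\B$ is the full subcategory of $\A$ on the other objects.

A vertex is \emph{unary} if it has one input and one output (for $\U$, if it has two half-edges). The circle with $n$ vertices is $Z_n$, so $Z_0=\wheel$.

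We use the following facts from \cite[Chapters 6 and 9]{hry15}, \cite[\S\S2--3]{hry18}, \cite[\S\S1--2]{hry20} and \cite{hackney}.

\begin{enumerate}[(G1)]
\item A \emph{subgraph} of $G\neq\wheel$ is either an edge, or a connected graph formed from a nonempty set of vertices of $G$ and some of the inner edges between them. The other half-edges at these vertices become legs. In $\Gamma$, a subgraph must contain every directed path between two of its vertices. The subgraphs of $\wheel$ are $\edge$ and $\wheel$.

\item A map $f\colon H\to G$ consists of a function $f_0$ on edges and a subgraph $f_1(v)$ of $G$ for each vertex $v$, whose legs are matched by $f_0$ with the half-edges at $v$. (For $\U$, the function $f_0$ acts on oriented edges and commutes with reversal.) Substituting the $f_1(v)$ into $H$ must give a subgraph of $G$, the \emph{image} of $f$. The map is \emph{active} if its image is $G$. Every map is an active map followed by a subgraph inclusion, uniquely up to unique isomorphism.

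\item $\R$ is a dualizable generalized Reedy category. The maps in $\R^+$, which we call \emph{faces}, are those sending no vertex to an edge. We call the maps in $\R^-$ \emph{degeneracies}. Each is an isomorphism composed with the map $\sigma_S\colon H\to H/S$ that erases a set $S$ of unary vertices; it is a \emph{codegeneracy} if $|S|=1$. Any $S$ is allowed, except that outside $\A$ one may not erase all vertices of a circle.

\item The \emph{outer cofaces} of $G$ are the inclusions of maximal proper subgraphs. An \emph{inner coface} $d\colon F\to G$ of $G\ne\wheel$ is the active face in which $F$ arises by contracting a set $D$ of inner edges, so that $E(F)=E(G)\setminus D$. Here $D$ is a single inner edge, possibly a loop, except in $\Gamma$. There, $D$ consists of all edges between two adjacent vertices that are joined by no longer directed path. The only inner coface of $\wheel$ is $\bullet\to\wheel$.
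\end{enumerate}

A subgraph without legs is the whole graph. Hence a map with closed source is active and has closed target. So $\Ro$ is a sieve in $\R$, and it is also closed under degeneracies. The graph $\bullet$ receives no map other than its identity, and has exactly one map to each closed graph.

We write $\R[G]$ for the representable presheaf. Its \emph{boundary} $\partial[G]$ consists of the maps that are not degeneracies. For an inner coface $d$, the \emph{inner horn} $\Lambda^d[G]$ is the union of the images of the cofaces not isomorphic to $d$. A presheaf is \emph{inner Kan} if every map into it from an inner horn $\Lambda^d[G]$ extends to $\R[G]$.

A monomorphism $X\to Y$ is \emph{normal} if $\Aut(G)$ acts freely on $Y(G)\setminus X(G)$ for all $G$. A presheaf $Y$ is normal if $\varnothing\to Y$ is.

\section{An Eilenberg--Zilber structure on graphs with wheels}\label{sec ez}

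The results of this section all follow from a description of maps between subdivisions.

Let $G\neq\wheel$. Choose a direction on each edge; it need not agree with a given one. For $m\colon E(G)\to\mathbb N$, let $G_m$ be obtained by placing $m(e)$ new unary vertices on each edge $e$. Thus $e$ becomes a \emph{string} of edges indexed by $[m(e)]=\{0,\dots,m(e)\}$. Let $\sigma_m\colon G_m\to G$ erase the new vertices. By (G3), every degeneracy with target $G$ is isomorphic over $G$ to some $\sigma_m$.

\begin{lemma}\label{lem subdivision}
Let $G\ne\wheel$, and let $d\colon F\to G$ be the identity or an inner coface. The maps $f\colon F_m\to G_n$ with $\sigma_nf=d\sigma_m$ correspond bijectively, by their action on edges, to families of order-preserving maps
\[
\alpha_e\colon[m(e)]\to[n(e)],\qquad e\in E(F).
\]
In particular, $m\mapsto\sigma_m$ defines a fully faithful functor $\Delta^{E(G)}\to\R/G$.
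\end{lemma}

\begin{proof}
Suppose $(\alpha_e)$ is given. Send the new vertex between edges $i-1$ and $i$ of the string $e$ to the segment from $\alpha_e(i-1)$ to $\alpha_e(i)$. Send an old vertex $v$ to $d_1(v)$, with inner edges subdivided according to $n$ and with legs prolonged as follows. A leg at the start of $e$ runs forward to the edge $\alpha_e(0)$, and a leg at the end of $e$ runs backward to the edge $\alpha_e(m(e))$. If $e$ is a loop, these two prolongations share no vertex, since $\alpha_e(0)\le\alpha_e(m(e))$.

Substituting these subgraphs into $F_m$ gives $G_n$, with some new vertices removed from the free ends of its legs. This is a subgraph, so we have defined a map $f$, and $\sigma_nf=d\sigma_m$.

Conversely, suppose $\sigma_nf=d\sigma_m$. Then $f_0$ carries the string $e$ to the string $e$, preserving the chosen directions, and so gives functions $\alpha_e$. If $t$ is a new vertex, then $\sigma_n$ sends $f_1(t)$ to an edge, so $f_1(t)$ is a segment of a string. Matching its legs gives $\alpha_e(i-1)\le\alpha_e(i)$ and determines the segment. If $v$ is an old vertex, then $\sigma_n$ sends $f_1(v)$ to $d_1(v)$, so $f_1(v)$ is $d_1(v)$ subdivided and with prolonged legs. Matching legs again determines the prolongations. Thus $f$ is the map constructed from $(\alpha_e)$.
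\end{proof}

\begin{proposition}\label{prop split}
Every split epimorphism is a degeneracy. Every degeneracy with target other than $\wheel$ has a section, and the section can be chosen so that its image on edges contains any given edge.
\end{proposition}

\begin{proof}
Factor a split epimorphism as $g\sigma$, with $g$ a face and $\sigma$ a degeneracy. Then $g$ has a section, which we factor as $g'\sigma'$. Uniqueness of the factorization of $\Id=(gg')\sigma'$ shows that $gg'$ is invertible. Comparing degrees, $g$ is invertible.

By Lemma \ref{lem subdivision}, the sections of $\sigma_m$ correspond to arbitrary choices of one edge in each string.
\end{proof}

\begin{remark}\label{rmk correction}
It is stated in \cite[\S4]{hry18} that the codegeneracies $Z_2\to Z_1$, and their analogues with legs attached, have no sections. In fact they do. Cutting $Z_2$ at either edge gives a linear subgraph with two vertices. Sending the vertex of $Z_1$ to this subgraph defines an inner coface $Z_1\to Z_2$, and it is a section.

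The theorem there, that the wheeled categories are not EZ-categories in the sense of \cite{bm}, is nevertheless true. Let $v$ be a vertex with a loop in $G$. The face $C_v\to G$ identifies two edges, so it is not a monomorphism. By Proposition \ref{prop split} and (G3), it cannot begin with a non-invertible split epimorphism. So it has no factorization of the required kind.
\end{remark}

\begin{proposition}\label{prop pushout}
Let $S$ and $T$ be sets of unary vertices of $H$. If $H$ is a circle, assume that $S\cup T$ omits a vertex. Then $H/(S\cup T)$ is a strong pushout of $\sigma_S$ and $\sigma_T$.
\end{proposition}

\begin{proof}
Put $G=H/(S\cup T)$. The square in question is the image, under the functor of Lemma \ref{lem subdivision}, of a square in $\Delta^{E(G)}$. Each component is a square of surjections with last vertex $[0]$, and each step $i-1<i$ of its first vertex is collapsed by one of the two maps. So each component is a pushout of surjections in $\Delta$, and such pushouts are strong \cite[\S\S3--4]{bergnerrezk}.

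A finite product of pushout squares of surjections of sets is again a pushout, since one can change one coordinate at a time. Hence the square in $\Delta^{E(G)}$ is a strong pushout. Strong pushouts are preserved by all functors, because every functor extends to a colimit-preserving functor of presheaf categories.
\end{proof}

\begin{proposition}\label{prop sections}
If $H$ is not a circle, then two degeneracies $\sigma,\sigma'\colon H\to G$ with the same sections are equal.
\end{proposition}

\begin{proof}
Every edge of $H$ is hit by a common section, so $\sigma_0=\sigma'_0$. Suppose that $\sigma$ erases a vertex $t$ and $\sigma'$ does not. The two edges at $t$ have the same image in $G$, so $\sigma'$ sends $t$ to a unary vertex carrying a loop. Then $G=Z_1$ and $H$ is a circle, a contradiction.

By symmetry the two maps erase the same vertices, so $\sigma'=\theta\sigma$ for an automorphism $\theta$. Composing with a common section gives $\theta=\Id$.
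\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ez}]
The hypothesis ensures that $\mathcal S$ inherits the Reedy structure. If (3) holds, then (1) and (2) follow from Propositions \ref{prop split}, \ref{prop pushout} and \ref{prop sections}.

Suppose (3) fails. If $\R=\A$, then $\mathcal S$ contains $\sigma\colon Z_1\to\wheel$. The only map out of $\wheel$ is the identity, so $\sigma$ has no section and (1) fails. A strong pushout of $\sigma$ with itself would make $\mathcal S[Z_1]\to\mathcal S[\wheel]$ an epimorphism, which would give a section. So (2) fails as well.

Otherwise $\mathcal S$ contains a codegeneracy $\sigma\colon Z_2\to Z_1$. Let $\rho$ be the rotation of $Z_2$. It interchanges the two sections of $\sigma$, so the distinct maps $\sigma$ and $\sigma\rho$ have the same sections, and (1) fails. If $f\sigma=g\sigma\rho$, then composing with a section gives $f=g$. But $f$ is a face, as $Z_1$ is not the source of a codegeneracy. So $f\sigma$ and $f\sigma\rho$ send different vertices to an edge. Hence no pushout exists, and (2) fails.
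\end{proof}

An element of a presheaf is \emph{nondegenerate} if it is not of the form $\sigma^*y$ for a non-invertible degeneracy $\sigma$. The next two statements hold, with the same proofs, for presheaves on $\Ro$.

\begin{proposition}\label{prop ez lemma}
Let $\R$ be $\Gamma$, $\B$ or $\U$, let $X\in\widehat\R$, and let $x\in X(H)$. Suppose that $H$ is not a circle, or that $x$ has trivial stabilizer in $\Aut(H)$. Then $x=\sigma^*y$ with $\sigma$ a degeneracy and $y$ nondegenerate, and $(\sigma,y)$ is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the family of sets $S$ for which $x$ is in the image of $\sigma_S^*$. Each $\sigma_S$ is split, so $\sigma_S^*$ is injective, and it suffices to show that $\mathcal F$ has a largest member.

The family is closed under subsets. By Proposition \ref{prop pushout} it is closed under unions, unless $H=Z_n$ with $n\geq2$ and two members cover all the vertices. In that case $\mathcal F$ contains all singletons, and hence all proper subsets.

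Choose a degeneracy $\sigma\colon Z_n\to Z_1$ and let $\rho$ generate the rotations. Then $x=\sigma^*y=(\sigma\rho)^*y'$ for some $y$ and $y'$. The maps $\sigma$ and $\sigma\rho$ have a common section, so $y=y'$. Therefore $\rho^*x=x$, contrary to hypothesis.
\end{proof}

\begin{corollary}\label{cor skeleta}
Let $\R$ be $\Gamma$, $\B$ or $\U$. Representable presheaves are normal, and the normal monomorphisms are precisely the transfinite composites of pushouts of boundary inclusions.
\end{corollary}

\begin{proof}
Suppose $g\sigma\theta=g\sigma$, with $g$ a face, $\sigma$ a degeneracy and $\theta$ an automorphism. There is an isomorphism $\iota$ with $\sigma\theta=\iota\sigma$ and $g\iota=g$. Dualizability gives $\iota=\Id$. Lemma \ref{lem subdivision} then gives $\theta=\Id$, because $\Delta^{E}$ has no nontrivial automorphisms of objects. So representables are normal. It follows that boundary inclusions are normal, as are transfinite composites of their pushouts.

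Conversely, let $X\subseteq Y$ be normal. Choose one $y\in Y(G_y)$ from each isomorphism class of nondegenerate elements outside $X$. Since degeneracies split, $\sigma^*y\notin X$ for every degeneracy $\sigma$. By Proposition \ref{prop ez lemma} and freeness, each element outside $X$ equals $\sigma^*y$ for exactly one pair $(\sigma,y)$. The complement of $\partial[G_y]$ in $\R[G_y]$ consists of the degeneracies, so we obtain $Y$ by attaching the $y$ in order of degree.
\end{proof}

\section{A model structure for inner Kan presheaves}\label{sec model}

Until Section \ref{ss closed}, all presheaves are restricted to $\Ro$, which is an Eilenberg--Zilber category by Theorem \ref{thm ez}. Note that $\A^\circ=\B^\circ$. A map is \emph{inner anodyne} if it is a transfinite composite of pushouts of inner horn inclusions of open graphs.

\subsection{Horns and Segal cores}

\begin{lemma}\label{lem polytope}
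Let $G$ be an open graph with an inner edge. The isomorphism classes of active faces of $G$, ordered by factorization, form the face lattice of a convex polytope $P_G$, the empty face and $P_G$ included. The facets are the inner cofaces. The maps to $G$ lying outside $\Lambda^d[G]$ are precisely those of the form $\sigma$ or $d\sigma$, with $\sigma$ a degeneracy.
\end{lemma}

\begin{proof}
Outside $\Gamma$, an active face is given by an arbitrary set of contracted inner edges, and $P_G$ is a simplex.

In $\Gamma$, an active face is given by a partition of the vertex set $V$ into connected blocks with acyclic quotient. These partitions index the faces of the pointed cone
\[
\{x\in\mathbb R^V : x_u\le x_v\text{ for each edge }u\to v\}\big/\mathbb R(1,\dots,1);
\]
compare \cite{stanley}. Indeed, a point $x$ determines the partition generated by the edges with $x_u=x_v$, and each partition of the stated kind arises in this way. A partition with $b$ blocks gives a face of dimension $b-1$. Take $P_G$ to be a cross-section of the cone.

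A non-active map factors through an outer coface. An active face other than $\Id$ and $d$ lies in a facet other than $d$. Neither $\Id$ nor $d$ factors through another coface. Finally, since a degeneracy $\sigma$ is split, $g\sigma$ lies in the horn if and only if $g$ does.
\end{proof}

\begin{lemma}\label{lem attach}
Let $X\subseteq Y$ with $Y$ normal, let $y\in Y(G)$, and let $d$ be an inner coface of $G$. Suppose that $y$ and $d^*y$ are nondegenerate and not in $X$, and that $y$ maps $\Lambda^d[G]$ into $X$. Then $X\to X\cup\operatorname{im}(y)$ is a pushout of $\Lambda^d[G]\to\R[G]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem polytope}, Proposition \ref{prop ez lemma} and freeness, $y$ maps the complement of the horn injectively into the complement of $X$.
\end{proof}

Let $\ext[G]\subseteq\R[G]$ consist of the non-active maps. The \emph{Segal core} $\Sc[G]\subseteq\R[G]$ consists of the maps whose image is an edge or a corolla. It is obtained from the edges of $G$ by attaching each $\R[C_v]$ along its legs, so it agrees with the usual colimit.

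\begin{lemma}\label{lem core}
Let $G\neq\wheel$ be a graph with an inner edge.
\begin{enumerate}
\item If $G$ is open and $d$ is an inner coface, then $\ext[G]\to\Lambda^d[G]$ is a composite of pushouts of inner horn inclusions of graphs of lower degree than $G$. In particular, $\ext[G]\to\R[G]$ is inner anodyne.
\item Whether $G$ is open or closed, $\Sc[G]\to\ext[G]$ is a composite of pushouts of inner horn inclusions of open graphs of lower degree than $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F_1,\dots,F_r$ be a shelling of the facets of a polytope $P$, and let $0\le j<r$. Consider the faces of $P$ contained in none of $F_1,\dots,F_j$. We claim that they can be listed in pairs $(Q,Q')$, with $Q'$ a facet of $Q$, so that the last pair is $(P,F_r)$ and every other face of $Q$ is either listed earlier or contained in one of $F_1,\dots,F_j$.

We use induction on the dimension. For a point, take the single pair $(P,\varnothing)$. In general, let $j<i<r$. The faces of $F_i$ that lie in earlier facets are those lying in an initial segment of a shelling of $F_i$. The segment is proper, because $F_r,\dots,F_1$ is also a shelling \cite[Lemma 8.10]{ziegler}. Apply the inductive hypothesis to $F_{j+1},\dots,F_{r-1}$ in turn. Only $F_r$ and $P$ remain, which proves the claim.

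The polytope $P_G$ has a shelling ending with $d$ \cite[Corollary 8.13]{ziegler}. Take $j=0$ and attach the pairs to $\ext[G]$ in order, using Lemma \ref{lem attach}. Just before the last pair we have reached $\Lambda^d[G]$.

(2) By (G2), the maps to $G$ with image a given subgraph $K$ correspond bijectively to the active maps to $K$. Hence $\ext[G]$ is obtained from $\Sc[G]$ by attaching $\R[K]$ along $\ext[K]$, for the proper subgraphs $K$ with an inner edge, in order of degree. These $K$ are open, so (1) applies.
\end{proof}

By Lemma \ref{lem core}, the map $\Sc[G]\to\Lambda^d[G]$ is built from inner horns of lower degree. Induction on the degree and two-out-of-three give the following.

\begin{corollary}\label{cor local}
A simplicial presheaf on $\Ro$ is local with respect to all Segal core inclusions if and only if it is local with respect to all inner horn inclusions.
\end{corollary}

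\subsection{Labelings of edges}

\begin{definition}
Let $J^n(G)$ be the set of functions $E(G)\to[n]$. For a subcomplex $K\subseteq\Delta^n$, let $J^K\subseteq J^n$ consist of the functions whose set of values spans a simplex of $K$.
\end{definition}

The $J^n$ form a cosimplicial presheaf. Every open graph has an edge, so $J^\varnothing$ is empty and $J^K$ is the colimit of the $J^m$ over the simplices of $K$. We write $\Lambda^n_k\subset\Delta^n$ for the simplicial horns.

\begin{proposition}\label{prop box}
Let $G$ be an open graph with at least one vertex. The following inclusions are inner anodyne.
\begin{enumerate}
\item $\partial[G]\times J^n\ \cup\ \R[G]\times J^{\Lambda^n_k}\longrightarrow\R[G]\times J^n$, for $n\geq1$ and $0\le k\le n$.
\item $\Lambda^d[G]\times J^n\ \cup\ \R[G]\times J^{\partial\Delta^n}\longrightarrow\R[G]\times J^n$, for $n\geq0$ and $d$ an inner coface.
\end{enumerate}
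\end{proposition}

\begin{proof}
Order the edges of $G$, and direct each so that it starts at a vertex. Consider an element of the normal presheaf $\R[G]\times J^n$ whose first coordinate is a degeneracy. By Lemma \ref{lem subdivision} it is, up to isomorphism, a unique family $w=(w_e)_{e\in E(G)}$ of nonempty words in the alphabet $[n]$. It is nondegenerate precisely when it is \emph{reduced}, that is, when no word has two equal adjacent letters. Elements with first coordinate $d\sigma$ are described in the same way by families indexed by $E(G)\setminus D$, where $D$ is the set of edges contracted by $d$.

Lemma \ref{lem subdivision} also describes the faces of $w$ that have one of these two forms. They arise by deleting letters and, for the second form, discarding the words indexed by $D$. Passing to the underlying nondegenerate element deletes further letters. Deleting only the first letter of a word of length at least two is restriction along an inner coface, namely the one that contracts the first edge of that string.

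In each case we pair off the nondegenerate elements missing from the source. A pair will consist of an \emph{upper} element and its restriction along an inner coface. We give each pair a rank in $\mathbb N^2$ or $\mathbb N^3$, ordered lexicographically. We then check that every element in the image of the corresponding horn either lies in the source or is a degeneracy of a member of a pair of lower rank. Given this, Lemma \ref{lem attach} attaches the pairs one at a time, in any well-ordering that refines the rank.

(1) The missing elements are the reduced families on $E(G)$ containing every letter other than $k$. Let $e(w)$ be the first edge whose word contains a letter other than $k$. Call $w$ upper if $w_{e(w)}$ begins with $k$, and pair it with the family obtained by deleting this \emph{distinguished} letter. This pairs off all missing elements. The rank of the pair is
\[
(\text{number of letters other than }k,\ \text{total length of the upper element}).
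\]

Let $w$ be upper, and let $w'$ be a missing element coming from its horn. Then $w'$ arises by deleting some letter besides the distinguished one. If a letter other than $k$ is deleted, the first coordinate of the rank drops. Otherwise $e(w')=e(w)$, and the upper element of the pair containing $w'$ is shorter than $w$.

(2) The missing elements are the reduced families on $E(G)$ or on $E(G)\setminus D$ that contain every letter. Fix a leg $l$ of $G$, and note that $l\notin D$. Let $k=k(w)$ be the first letter of $w_l$. There are two kinds of pairs.
\begin{enumerate}[(a)]
\item If some word indexed by $D$ contains a letter other than $k$, take the first such word, and pair by deleting or inserting an initial $k$ as in (1).
\item If every word indexed by $D$ is the single letter $k$, pair $w$ with its restriction to $E(G)\setminus D$. This is restriction along the inner coface contracting $D$.
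\end{enumerate}
Since $k$ occurs in $w_l$, neither operation changes the set of letters that occur. So all missing elements are paired off. The rank of a pair with upper element $w$ is
\[
(\text{number of letters outside }D,\ \text{number of letters}\ne k\text{ in }D,\ \text{total length of }w).
\]

Let $w'$ be a missing element coming from the horn of $w$. If a letter outside $D$ is deleted, the first coordinate drops. For a pair of kind (b) this is the only possibility. Otherwise the pair is of kind (a), and $k(w')=k(w)$. If the words indexed by $D$ are discarded, or one of them loses a letter other than $k$, the second coordinate drops. In the remaining case the third coordinate drops, as in (1).
\end{proof}

\subsection{The model structure on open graphs}

Simplicial presheaves on $\Ro$ carry the Reedy model structure of \cite{bm}. Its weak equivalences are objectwise, and $Y$ is fibrant when each map $\map(\R[G],Y)\to\map(\partial[G],Y)$ is a Kan fibration. The \emph{complete Segal model structure} is its left Bousfield localization at the Segal core inclusions and the map
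\[
\R[\edge]\times\{0\}\to\R[\edge]\times J^1 .
\]

Regard presheaves of sets as discrete simplicial presheaves, and let $\W$ be the class of maps in $\widehat{\Ro}$ that are complete Segal equivalences. For simplicial sets, filtered colimits, pushouts along monomorphisms and diagonals are homotopy colimits. This has two consequences.
\begin{enumerate}[(W1)]
\item $\W$ is stable under filtered colimits and under pushout along monomorphisms. Monomorphisms in $\W$ are stable under all pushouts.
\item A map of simplicial presheaves is a complete Segal equivalence if it lies in $\W$ in each simplicial degree.
\end{enumerate}
By Corollary \ref{cor local}, inner anodyne maps are in $\W$. Call a map a \emph{trivial fibration} if it has the right lifting property with respect to the normal monomorphisms.

\begin{lemma}\label{lem trivial}
Every trivial fibration $p\colon X\to Y$ is in $\W$.
\end{lemma}

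\begin{proof}
Let $V$ be normal. By Corollary \ref{cor skeleta}, the map $V\times\{0\}\to V\times J^1$ is built from the maps of Proposition \ref{prop box}(1) with $n=1$ and $k=0$, together with $\R[\edge]\times\{0\}\to\R[\edge]\times J^1$. So it is in $\W$, and hence so is the projection $V\times J^1\to V$.

Suppose first that $Y$ is normal, so that $X$ is too. Then $p$ has a section $s$. Lifting against the normal monomorphism $X\amalg X\to X\times J^1$ gives a homotopy from $sp$ to the identity. Thus $p\in\W$.

In general, choose a normal $E$ with $E\to\ast$ a trivial fibration. Then $p\times E\in\W$, and it suffices to show that $X\times E\to X$ is in $\W$ for every $X$. Let $C$ be the simplicial presheaf with $C_n=X\times E^{n+1}$. Each $E(G)$ is nonempty, so $C\to X$ is an objectwise equivalence. Each degeneracy $C_0\to C_n$ is a section of a trivial fibration between normal presheaves, so it is in $\W$. By (W2), $C_0\to C$ is a complete Segal equivalence, and therefore so is $C_0\to X$.
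\end{proof}

\begin{proposition}\label{prop sing}
Let $X\in\widehat{\Ro}$ be inner Kan. The simplicial presheaf $Y$ defined by
\[
Y(G)_n=\hom(\R[G]\times J^n,X)
\]
is fibrant in the complete Segal model structure.
\end{proposition}

\begin{proof}
Let $j\colon\Delta\to\Ro$ be the inclusion of linear graphs. By Lemma \ref{lem subdivision} we have $\Ro/\edge\simeq\Delta$, so $j_!$ identifies simplicial sets with presheaves over $\R[\edge]$. It sends inner horns to inner horns, and it sends the nerve of the contractible groupoid on $[n]$ to $\R[\edge]\times J^n$.

Thus $j^*X$ is a quasi-category, and $j^*Y$ is the simplicial space $t^!(j^*X)$ of Joyal and Tierney. This is a complete Segal space \cite[Theorem 4.12]{jt}. So $Y(\edge)$ is a Kan complex, and $Y$ satisfies the completeness condition once it is known to be Reedy fibrant.

For $K\subseteq\Delta^n$, maps $K\to\map(V,Y)$ are the same as maps $V\times J^K\to X$. Proposition \ref{prop box}(1) therefore gives Reedy fibrancy at each $G\ne\edge$. Proposition \ref{prop box}(2) shows that each map $\map(\R[G],Y)\to\map(\Lambda^d[G],Y)$ is a trivial Kan fibration. Now apply Corollary \ref{cor local}.
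\end{proof}

\begin{proof}[Proof of Theorem \ref{thm model}(1)]
The class $\W$ is stable under filtered colimits, and it is the preimage under a cocontinuous functor of the weak equivalences of a combinatorial model category. It is stable under pushout along normal monomorphisms by (W1), and it contains the trivial fibrations by Lemma \ref{lem trivial}. Smith's theorem, in the form given in \cite[\S A.2.6]{htt}, now yields a left proper combinatorial model structure. Its weak equivalences are $\W$ and its cofibrations are generated by the boundary inclusions.

The inclusion into simplicial presheaves preserves cofibrations and creates weak equivalences. Its right adjoint is $Y\mapsto Y_0$. If $Y$ is Reedy fibrant, each vertex map $Y_n\to Y_0$ lifts against boundary inclusions, because $\Delta^0\to\Delta^n$ is anodyne. So its section $Y_0\to Y_n$ is in $\W$. By (W2), the counit $Y_0\to Y$ is a weak equivalence, and the adjunction is a Quillen equivalence.

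Inner horn inclusions are trivial cofibrations, so fibrant objects are inner Kan. Conversely, an inner Kan presheaf equals $Y_0$ for the fibrant object $Y$ of Proposition \ref{prop sing}, and so is fibrant.
\end{proof}

\subsection{Closed graphs}\label{ss closed}

\begin{proof}[Proof of Theorem \ref{thm model}(2)]
Let $i\colon\Ro\to\R$ be the inclusion. The functor $i_!$ is extension by the empty set, so $i^*i_!=\Id$. Let $\mathcal H$ be the set of inner horn inclusions of closed graphs. A map from an open graph to a closed one is not active, so it factors through an outer coface. Hence $i^*$ sends $\mathcal H$ to isomorphisms.

Let $\mathcal I$ and $\mathcal J$ be generating cofibrations and generating trivial cofibrations for $\widehat{\Ro}$. Put
\[
\mathcal I'=i_!\mathcal I\cup\mathcal H,\qquad \mathcal J'=i_!\mathcal J\cup\mathcal H,\qquad \W'=(i^*)^{-1}\W .
\]
Since $i^*$ preserves colimits, relative $\mathcal J'$-cell complexes are $\mathcal I'$-cofibrations lying in $\W'$. A map $p$ lifts against $\mathcal I'$ (resp.\ $\mathcal J'$) precisely when it lifts against $\mathcal H$ and $i^*p$ is a trivial fibration (resp.\ a fibration). So $p$ lifts against $\mathcal I'$ if and only if it lifts against $\mathcal J'$ and lies in $\W'$.

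The recognition theorem \cite[Theorem 2.1.19]{hovey} gives a model structure, and its fibrant objects are the inner Kan presheaves. The functor $i^*$ preserves pushouts and cofibrations and creates weak equivalences. Together with $i^*i_!=\Id$, this gives left properness and the Quillen equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm model}(3)]
Suppose such a model structure exists. A presheaf over $\R[\bullet]$ is just a set, so the fold map $\R[\bullet]\amalg\R[\bullet]\to\R[\bullet]$ lifts against all monomorphisms. Thus the inclusion of a summand is a trivial cofibration.

Let $G$ be the closed graph with two vertices and one edge, so that $\partial[G]=\Sc[G]\amalg\R[\bullet]$. The boundary inclusion factors as
\[
\Sc[G]\amalg\R[\bullet]\longrightarrow\R[G]\amalg\R[\bullet]\xrightarrow{\ r\ }\R[G].
\]
The first map is normal. The map $r$ is a retraction of a pushout of the trivial cofibration above. So $r$ is a weak equivalence between cofibrant objects under $\partial[G]$.

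Let $X=\ast\amalg\R[\bullet]$. If an inner horn contains an element at $\bullet$, then that element factors through a coface whose source has an edge. So every map from an inner horn to $X$ lands in the summand $\ast$. Hence $X$ is inner Kan, and so fibrant.

Regard $X$ as an object under $\partial[G]$ by means of the evident map $\R[G]\amalg\R[\bullet]\to X$. Since $r$ is a weak equivalence, there is a map $\R[G]\to X$ under $\partial[G]$. But every map $\R[G]\to X$ lands in $\ast$, and the given map on $\partial[G]$ does not.
\end{proof}

\begin{remark}
The model structure in part (2) ignores scalars, and some loss of this kind is unavoidable. Let $Z$ be a non-contractible Kan complex with one vertex. Then $\R[\bullet]\times Z\to\R[\bullet]$ is a non-equivalence between Reedy fibrant complete Segal presheaves on $\R$, and $Y\mapsto Y_0$ sends it to an isomorphism. So this functor is not a right Quillen equivalence for any model structure on $\widehat\R$.
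\end{remark}

\section{Segal properads and rectification}\label{sec segal}

In this section $\R$ is $\Gamma$, $\A$ or $\B$. Let $\Seg(\R)$ be the $\infty$-category of presheaves of spaces $Y$ on $\R$ such that $Y(G)\to\prod_vY(C_v)$ is an equivalence for every $G$. In particular, $Y(\edge)$ is contractible. The scalars of $Y$ form the space $Y(\bullet)$.

\begin{lemma}
The model category of Segal (wheeled) properads in \cite[\S5]{hry18} presents $\Seg(\R)$.
\end{lemma}

\begin{proof}
That model category is the localization, at the Segal maps, of a structure on simplicial presheaves with $Y(\edge)=\Delta^0$. The latter is lifted from the Reedy structure along the reduction
\[
Y\mapsto Y_*=Y\amalg_{\R[\edge]\times Y(\edge)}\R[\edge].
\]
The reduction of a generating Reedy cofibration at $G$ is a pushout of that cofibration if $G\neq\edge$, and is an isomorphism if $G=\edge$. So cofibrant objects are Reedy cofibrant, and derived mapping spaces agree with those of simplicial presheaves. If $Y$ is Reedy cofibrant and $Y(\edge)$ is contractible, then $Y\to Y_*$ is an objectwise equivalence. The fibrant objects after localization are the Reedy fibrant ones satisfying the Segal condition, so the claim follows.
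\end{proof}

Let $\Alg(\R)$ be the $\infty$-category of one-colored simplicial (wheeled) properads, with the entrywise weak equivalences inverted. The nerve gives a functor $N\colon\Alg(\R)\to\Seg(\R)$. On both sides, evaluation at the corollas is conservative and preserves limits and sifted colimits; for $\Alg(\R)$ see \cite[\S5.5.9]{htt}. So $N$ is conservative, preserves sifted colimits, and has a left adjoint $\tau$.

Let $S$ be a finite set of generators, each with a biarity. Write $F_S$ for the free strict object on $S$, and $\Phi_S\in\Seg(\R)$ for the object corepresenting $Y\mapsto\prod_{s\in S}Y(C_s)$. Then $\tau\Phi_S\simeq F_S$. The $\Phi_S$ are compact projective, and they generate $\Seg(\R)$ under sifted colimits \cite[\S5.5.8]{htt}.

A \emph{decorated graph} is a graph with a label $s\in S$ and an isomorphism $C_s\cong C_v$ at each vertex $v$. In the wheeled cases we include $\wheel$. The operations of $F_S$ are the isomorphism classes of decorated graphs with ordered legs. Write $\Aut(K)$ for the group of automorphisms of $K$ that preserve the decoration. An automorphism fixing a vertex fixes the adjacent edges, and conversely. Since $K$ is connected, $\Aut(K)$ acts freely on vertices and on edges.

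\begin{proposition}\label{prop free}
The unit $\Phi_S\to NF_S$ is an equivalence at every graph other than $\bullet$. At $\bullet$ it is the map
\[
\coprod_KT_K\longrightarrow\coprod_K\ast ,
\]
where $K$ runs over the isomorphism classes of closed decorated graphs. Here $T_K=B\Aut(K)$, except that $T_{\wheel}=\mathbb{CP}^\infty$ when $\R=\B$.
\end{proposition}

\begin{proof}
A generator of biarity $(0;0)$ adds a summand $\R[\bullet]$ to both sides, so we may assume there are none. Put $X=NF_S$, and let $Y\in\Seg(\R)$.

We begin with open graphs. By substitution, an element of $X(H)$ is an isomorphism class of pairs consisting of a decorated graph $K$ and an active map $H\to K$. Filter $X|_{\Ro}$ by the number of vertices plus inner edges of $K$. Stage zero is $\R[\edge]$, and each later stage is obtained by attaching $\R[K]/\Aut(K)$ along $\ext[K]/\Aut(K)$.

Stage one attaches one corolla for each generator, so the space of maps from it to $Y$ is $\prod_sY(C_s)$. In the later stages $K$ has an inner edge, and $\ext[K]\to\R[K]$ is inner anodyne by Lemma \ref{lem core}. The group acts freely on edges, so both quotients are homotopy quotients. By Corollary \ref{cor local}, these stages do not change the space of maps to $Y$. Hence
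\[
\map_{\Ro}(X,Y)\simeq\prod_sY(C_s).
\]

Next let $\R'$ be the full subcategory on all graphs except $\bullet$. For closed $G\in\R'$, the restriction of $\R[G]$ to $\Ro$ is $\ext[G]$, and it is $\R[\edge]$ if $G=\wheel$. Lemma \ref{lem core}(2) and the Segal condition give $Y(G)\simeq\map_{\Ro}(\R[G],Y)$. Thus $Y|_{\R'}$ is the right Kan extension of $Y|_{\Ro}$, and
\[
\map_{\R'}(X,Y)\simeq\prod_sY(C_s).
\]

The homotopy left Kan extension of $X|_{\R'}$ to $\R$ agrees with $X$ on $\R'$. It satisfies the Segal condition, because no graph of $\R'$ has $\bullet$ as a corolla. By the last display it is $\Phi_S$.

It follows that $\Phi_S(\bullet)$ is the homotopy colimit of $X$ over the closed graphs in $\R'$. All maps between these graphs are active, so there $X$ is a coproduct indexed by the closed decorated graphs $K$. If $K$ has a vertex, its summand is the quotient of $\R[K]$ by the free action of $\Aut(K)$. The colimit of a representable is a point, so this summand contributes $B\Aut(K)$.

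The summand for $K=\wheel$ is a point at each circle and is empty elsewhere. It contributes the classifying space of the full subcategory of circles. In $\A$ this category has the terminal object $\wheel$. In $\B$ it is the cyclic category, whose classifying space is $\mathbb{CP}^\infty$ \cite{connes}.
\end{proof}

\begin{lemma}\label{lem groups}
Every finite group $\Pi$ is $\Aut(K)$ for some closed acyclic decorated graph $K$.
\end{lemma}

\begin{proof}
Take a generator $a$ with no inputs and outputs indexed by $\Pi$, and a generator $b$ with no outputs and inputs indexed by $\Pi$. Let $K$ have vertices $a_g$ and $b_g$ for $g\in\Pi$, and join output $h$ of $a_g$ to input $h$ of $b_{gh}$. Left translation gives $\Pi\subseteq\Aut(K)$, acting transitively on the $a_g$. Since $\Aut(K)$ acts freely on them, the two groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rect}]
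(1) By \cite[Corollary 5.5.9.3]{htt}, $\Alg(\R)$ is freely generated under sifted colimits by the ordinary category of finitely generated free objects. Its compact projective objects are the retracts of these \cite[Proposition 5.5.8.25]{htt}. So mapping spaces between compact projective objects of $\Alg(\R)$ are homotopy discrete.

In $\Seg(\R)$, the space $\Phi_S(\bullet)$ is a mapping space between compact projective objects. For suitable $S$ it has a component $B(\mathbb Z/2)$, by Proposition \ref{prop free} and Lemma \ref{lem groups}. The two $\infty$-categories are therefore inequivalent, and no zigzag of Quillen equivalences exists.

(2) Let $Z\to LZ$ be a functorial localization of simplicial sets onto $\mathcal L$. Scalars cannot be composed with other operations, and $\bullet$ receives no non-identity map. So we may apply $L$ to the scalars and leave all other entries unchanged. This defines endofunctors $\ell$ of strict objects and of simplicial presheaves, which commute with $N$. They preserve weak equivalences and are idempotent up to homotopy. Hence they give the reflections onto the objects with scalars in $\mathcal L$ \cite[Proposition 5.2.7.4]{htt}.

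The restriction of $N$ to these objects is conservative and has left adjoint $\ell\tau$. It is therefore an equivalence if and only if $\ell Y\to\ell N\tau Y$ is an equivalence for every $Y\in\Seg(\R)$. This says that $Y\to N\tau Y$ is an $L$-equivalence at $\bullet$ and an equivalence at all other corollas.

The objects $Y$ with this property are closed under sifted colimits, so it is enough to test the $\Phi_S$. By Proposition \ref{prop free}, the condition becomes that
\[
\prod_KZ\longrightarrow\prod_K\map(T_K,Z)
\]
is an equivalence for all $S$ and all $Z\in\mathcal L$. A product of maps between nonempty spaces is an equivalence precisely when each factor is, and the case of empty $Z$ is trivial. By Lemma \ref{lem groups}, the spaces $T_K$ are exactly those listed in the theorem.
\end{proof}

\begin{remark}
Taking $S=\varnothing$ in Proposition \ref{prop free} shows that the initial object of $\Seg(\A)$ is $0$-truncated, while that of $\Seg(\B)$ has scalars $\mathbb{CP}^\infty$. So the two versions of Segal wheeled properads have inequivalent homotopy theories.
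\end{remark}

\end{document}
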